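\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Dmod}{\on{D-mod}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CalD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
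\newcommand{\CV}{\mathcal{V}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Compact generation of D-modules on $\Bun_G$]
{A short proof of compact generation for D-modules on the stack of $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Drinfeld and Gaitsgory proved that $\Dmod(\Bun_G)$ is compactly generated by
covering $\Bun_G$ with quasi-compact open substacks for which $!$-extension is
defined on all D-modules. We give a short proof of both statements for every
connected reductive group $G$. The open substacks are defined by bounding the
degrees of line sub-bundles in finitely many associated vector bundles. Only
maximal parabolics are needed to describe their complements, and the description
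is given by an explicit \v{C}ech cocycle. The proof uses neither
Harder--Narasimhan theory nor compactifications of $\Bun_P$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The main result}

We work over an algebraically closed field $k$ of characteristic $0$. Fix a
connected reductive group $G$ and a smooth connected projective curve $X$ of
genus $g$, and write $\Bun_G$ for the stack of $G$-bundles on $X$.

\sssec{}
The purpose of this note is to give a simpler proof of the following theorem of
Drinfeld and Gaitsgory \cite[Theorem 0.1.2]{DG2}.

\begin{thm} \label{t:cg}
The DG category $\Dmod(\Bun_G)$ is generated by its compact objects.
\end{thm}

An open substack $j:U\hookrightarrow \CY$ is called \emph{co-truncative} if $j^*$
has a left adjoint $j_!$ defined on all of $\Dmod(U)$. We also prove the stronger
assertion \cite[Theorem 0.2.5]{DG2} that $\Bun_G$ is \emph{truncatable}:

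\begin{thm} \label{t:trunc}
The quasi-compact co-truncative open substacks of $\Bun_G$ cover it.
\end{thm}

\ssec{The idea of the proof}

\sssec{}
For each simple root $\alpha_i$ we take an irreducible representation $V_i$ whose
highest weight is a multiple of the $i$-th fundamental weight. For a $G$-bundle
$E$, let $h_i(E)$ be the largest degree of a line sub-bundle of the associated
vector bundle $(V_i)_E$. Our open substacks are
$$U_n=\{E\mid h_i(E)\le n \text{ for all } i\}.$$
It suffices to show that for large $n$ the direct image from $U_{n-1}$ to $U_n$
preserves coherence.

\sssec{}
We pass from $U_n$ to $U_{n-1}$ by removing the closed subsets $\{h_i=n\}$ one
after another. They may overlap, and the order does not matter. At a point $E$ of
the $i$-th subset, $h_i(E)$ is the largest of the numbers $h_l(E)$. The signs in
the Cartan matrix then force $E$ to be very unstable with respect to the $i$-th
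\emph{maximal} parabolic. We do not need to know how unstable $E$ is in the other
directions, so no stratification is required.

\sssec{}
Such an $E$ is induced from the Levi subgroup. Let $S$ be a smooth chart of the
stack of Levi bundles. We reglue these bundles by $\exp(\sum x_p\xi_p)$, where the
cocycles $\xi_p$ represent a basis of $H^1$ of the opposite nilradical. This gives
a smooth $\Gm$-invariant map $S\times\BA^r\to\Bun_G$, under which the closed subset
pulls back to $S\times\{0\}$. On this chart, coherence of the direct image is a
computation with the Euler vector field.

\ssec{Relation to earlier work}

\sssec{}
The general strategy belongs to Drinfeld and Gaitsgory \cite{DG2}. They construct
compact objects as $!$-extensions, relate co-truncativeness to coherence, and
verify it by a contraction coming from the opposite parabolic.
Sects.~\ref{s:cotrunc} and \ref{s:contr} contain direct proofs of the forms of
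their general results that we need.

What is new here is the treatment of $\Bun_G$. In \cite[Sects.~7--11]{DG2}, the
Harder--Narasimhan strata are grouped according to admissible sets of coweights,
attached to arbitrary parabolics $P$. Each group is identified with an open
substack of $\Bun_P$ by means of the compactification $\overline{\Bun}_P$ and
estimates for semistable bundles, and is then studied using an action of the
monoid $\BA^1$ on $\Bun_{P^-}$. A variant in \cite[Appendix B]{DG2} does the
grouping with the Langlands retraction. We replace these steps by the inequality
of Lemma~\ref{l:cartan} and the chart of Sect.~\ref{s:chart}. We also do without
the calculus of truncative substacks (unions, finite base change, proper descent),
the notion of safety, and blow-ups. Our chart uses that $\on{char}k=0$, whereas
the geometric part of \cite{DG2} is valid in any characteristic.

\sssec{}
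The reduction theory that we use goes back to Harder \cite{Ha1,Ha2}. In
particular, Lemma~\ref{l:harder} is his; we include the proof. Deformations of a
Levi bundle along the unipotent radical of a maximal parabolic, with their
$\Gm$-action, were studied on elliptic curves by Friedman and Morgan
\cite[Sect.~4]{FM}. The computation in Sect.~\ref{s:contr} is an elementary case
of the classical $b$-function argument for coherence of inverse images
\cite{Ka,LS}.

\sssec{}
McGerty and Nevins \cite{MN} indicate, without full details, another proof of
Theorem~\ref{t:cg}, based on a microlocal recollement theorem for Kirwan--Ness
strata of the cotangent stack. Nam \cite{Na} extends the method of \cite{DG2} to
Iwahori level structures. Kashyap \cite{Kas} shows that compact generation fails in
general for principal level structures; his argument uses a similar chart for the
opposite Borel subgroup.

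\ssec{Organization of the paper}

Sects.~\ref{s:cotrunc} and \ref{s:contr} deal with D-modules, and
Sect.~\ref{s:red} with reduction theory. In Sect.~\ref{s:proof} we prove
Theorems~\ref{t:cg} and \ref{t:trunc} modulo Proposition~\ref{p:key}, which is
proved in Sect.~\ref{s:chart}. Appendix~\ref{s:bound} is not needed for these
theorems. It shows that the same argument also recovers the explicit bound $2g-2$
of \cite[Theorem 9.1.2]{DG2}.

\ssec{Conventions and notation}

\sssec{Stacks and bundles}
All stacks are algebraic, smooth over $k$, and have affine diagonal. A point means
a $k$-point. For an affine algebraic group $H$, an $H$-bundle $E$ and an
$H$-module $R$, we write $R_E$ for the associated vector bundle. The stack
$\Bun_H$ is smooth, with tangent space $H^1(X,\on{Lie}(H)_E)$ at $E$.

\sssec{D-modules}
The category $\Dmod(\CY)$ is the limit, under $!$-pullback, of the categories
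$\Dmod(S)$ for affine schemes $S$ smooth over $\CY$. An object is \emph{coherent}
if its pullback to each such $S$ is a bounded complex with coherent cohomology.
This condition is local in the smooth topology. Verdier duality $\BD$ acts on
coherent objects and commutes with smooth pullback up to a shift.

Besides the standard formalism of D-modules, we use one result on quasi-compact
stacks. It is also the starting point of \cite{DG2}.

\begin{thm}[{\cite[Theorem 8.1.1 and Lemma 7.3.3]{DG1}}] \label{t:qc}
If $U$ is an algebraic stack of finite type over $k$ with affine stabilizers, then
$\Dmod(U)$ is compactly generated, and its compact objects are coherent.
\end{thm}

\section{Coherence and co-truncativeness} \label{s:cotrunc}

\ssec{Tame open substacks}

\begin{defn}
An open substack $j:U\hookrightarrow\CY$ is \emph{tame} in $\CY$ if $j_*$ sends
coherent objects to coherent objects.
\end{defn}

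\sssec{} \label{sss:formal}
The following properties are immediate. If $U$ is tame in $U'$ and $U'$ is tame in
$\CY$, then $U$ is tame in $\CY$. An open and closed substack is tame. If $\CY$ is
a union of open substacks that contain $U$ and in which $U$ is tame, then $U$ is
tame in $\CY$.

\ssec{Compact generation}

The next statement corresponds to \cite[Propositions 3.5.2 and 4.1.6]{DG2}.

\begin{prop} \label{p:formal}
A quasi-compact tame open substack $j:U\hookrightarrow\CY$ is co-truncative. If
such substacks cover $\CY$, then $\Dmod(\CY)$ is compactly generated.
\end{prop}

\begin{proof}
For a coherent $\CF\in\Dmod(U)$, tameness allows us to form $\CF':=\BD j_*\BD\CF$.
We have $j^*\CF'\simeq\CF$. We claim that $\RHom(\CF',\CK)=0$ whenever $j^*\CK=0$.
This complex is the limit of the analogous complexes on affine schemes smooth over
$\CY$, and $j_*$ commutes with smooth pullback. So we may assume that $\CY$ is an
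affine scheme. Then, by the projection formula,
$$\RHom(\CF',\CK)\simeq
\Gamma_{\on{dR}}\bigl(\CY,\,j_*\BD\CF\overset{!}\otimes\CK\bigr)\simeq
\Gamma_{\on{dR}}\bigl(U,\,\BD\CF\overset{!}\otimes j^*\CK\bigr)=0.$$

For an arbitrary $\CK\in\Dmod(\CY)$, apply the claim to the cone of
$\CK\to j_*j^*\CK$. We get
$$\RHom(\CF',\CK)\simeq\RHom(\CF',j_*j^*\CK)\simeq\RHom(\CF,j^*\CK).$$
Thus $j_!$ is defined on $\CF$. The objects on which $j_!$ is defined are closed
under colimits, so by Theorem~\ref{t:qc} it is defined everywhere.

Since $j^*$ commutes with colimits, $j_!\CF$ is compact whenever $\CF$ is. If $\CK$
is right orthogonal to all these objects, then $j^*\CK=0$ by Theorem~\ref{t:qc}.
If this holds for every $U$ in a cover of $\CY$, then $\CK=0$.
\end{proof}

\section{Contracting charts} \label{s:contr}

\ssec{A criterion for tameness}

\sssec{}
Let $S$ be a smooth affine scheme and $W=S\times\BA^r$, where $r\ge0$. Let $\Gm$
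act trivially on $S$ and by $x_p\mapsto z^{w_p}x_p$ on $\BA^r$, where
$w_1,\dots,w_r$ are positive integers. Set $W^\circ=W-(S\times\{0\})$.

\begin{defn}
Let $U\subset\CY$ be an open substack. A \emph{contracting chart} for $(\CY,U)$ is
a smooth morphism $f:W\to\CY$, with $W$ as above, which factors through $W/\Gm$
and satisfies $f^{-1}(U)=W^\circ$.
\end{defn}

Here is the form of the contraction principle \cite[Proposition 5.1.2]{DG2} that
we need.

\begin{prop} \label{p:contr}
If every point of $\CY-U$ lies in the image of a contracting chart for $(\CY,U)$,
then $U$ is tame in $\CY$.
\end{prop}

\ssec{Proof of Proposition~\ref{p:contr}}

\sssec{}
Coherence of a direct image from $U$ can be checked on the contracting charts,
since together with $U$ they cover $\CY$. Fix one, and let $j$ now denote the
embedding $W^\circ\hookrightarrow W$. We may assume that $r>0$. Put
$\eu=\sum_p w_px_p\partial_p$.

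Call a coherent left D-module $\CN$ on $W^\circ$ \emph{homogeneous} if
$\Gamma(W^\circ,\CN)$ is spanned by eigenvectors of $\eu$. This property passes to
submodules. The cohomology modules of the pullback of a coherent object on $U$ come
from $W^\circ/\Gm$. They are homogeneous, because $\eu$ acts on their sections as
the derivative of an algebraic $\Gm$-action. So by base change it suffices to show
that $R^qj_*\CN$ is coherent for all $q$ and all homogeneous $\CN$.

\sssec{} \label{sss:Q}
For $c\in k$ let $\CQ_c=\CalD_W/\CalD_W(\eu-c)$. The operator $\eu$ acts on $\CQ_c$
as $\on{ad}(\eu)+c$, which is diagonalizable on sections over each open subset
$\{x_p\neq0\}$. Hence $j^*\CQ_c$ is homogeneous.

We claim that $j_*j^*\CQ_c$ is coherent. Let $\iota:S\hookrightarrow W$ be the zero
section. By the triangle $\iota_*\iota^!\to\on{Id}\to j_*j^*$, it is enough to show
that $\iota^!\CQ_c$ is coherent. Right multiplication by $\eu-c$ is injective on
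$\CalD_W$. So, up to a shift, $\iota^!\CQ_c$ is the cone of right multiplication by
$\eu-c$ on
$$\CalD_W\Big/\sum_p x_p\CalD_W=\bigoplus_{b\in\BZ_{\ge0}^r}\CalD_S\cdot\partial^b .$$
On the summand indexed by $b$, this map is the scalar $\sum_p w_pb_p-c$. As all
$w_p$ are positive, the scalar vanishes for only finitely many $b$. The claim
follows.

\sssec{}
Let $\CN$ be homogeneous. Since $W^\circ$ is quasi-affine, $\CN$ is generated by
finitely many global eigenvectors of $\eu$. So there is an exact sequence
$0\to\CN'\to j^*\CQ\to\CN\to0$, where $\CQ$ is a finite sum of modules $\CQ_c$ and
$\CN'$ is homogeneous. It gives exact sequences
$$R^qj_*j^*\CQ\to R^qj_*\CN\to R^{q+1}j_*\CN'.$$
The first term is coherent by Sect.~\ref{sss:Q}, and $R^qj_*=0$ for $q\ge r$.
Descending induction on $q$, for all homogeneous modules at once, finishes the
proof. \qed

\section{Elementary reduction theory} \label{s:red}

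\ssec{Weights}

\sssec{} \label{sss:weights}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\alpha_i$,
$i\in I$, be the simple roots and $\alpha_i^\vee$ the simple coroots. Let $\omega_i$
be the fundamental weights, taken in the $\BQ$-span of the roots. Each $\omega_i$
is a non-negative combination of simple roots in which $\alpha_i$ occurs.

For $\chi$ in the $\BQ$-span of the roots, let $|\chi|$ be the sum of its
coordinates in the basis $(\alpha_i)$. Fix an integer $N>0$ such that all the
weights
$$\chi_i:=N\omega_i/|\omega_i|$$
lie in the root lattice. The reason for the normalization $|\chi_i|=N$ is the
following lemma.

\begin{lem} \label{l:cartan}
Let $\mu$ be a rational coweight, $i\in I$, and $t,C\in\BQ$ with $C\ge0$. Suppose
that $\pair{\mu}{\chi_l}\le t$ for all $l\in I$ and that
$\pair{\mu}{\chi_i}\ge t-C$. Then $\pair{\mu}{\alpha_i}\ge t/N-2C$.
\end{lem}

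\begin{proof}
We have $\alpha_i=\sum_l c_l\chi_l$ with
$c_l=\pair{\alpha_l^\vee}{\alpha_i}/\pair{\alpha_l^\vee}{\chi_l}$. Thus $c_l\le0$
for $l\ne i$, and $0<c_i\le2$. Applying $|\cdot|$ gives $\sum_l c_l=1/N$. Therefore
$\pair{\mu}{\alpha_i}\ge\sum_l c_lt-c_iC\ge t/N-2C$.
\end{proof}

\ssec{The functions $h_i$}

\sssec{} \label{sss:h}
For a nonzero vector bundle $\CV$ on $X$, let $h(\CV)$ be the largest degree of a
line sub-bundle. We will use three properties of this integer.
\begin{enumerate}
\item[(a)] For $d\in\BZ$, one has $h(\CV)\ge d$ if and only if $\Hom(L,\CV)\neq0$
for some line bundle $L$ of degree $d$.
\item[(b)] If $\CV$ is filtered by sub-bundles, then $h(\CV)$ is at most the
maximum of $h$ over the subquotients.
\item[(c)] The function $h$ is upper semicontinuous in families.
\end{enumerate}
The first two are clear. The third follows from (a), the semicontinuity theorem,
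and the properness of $\on{Pic}^d(X)$.

\sssec{}
Let $V_i$ be the irreducible $G$-module of highest weight $\chi_i$. For a
$G$-bundle $E$, set $h_i(E)=h((V_i)_E)$. For $a=(a_i)\in\BQ^I$ we have the open
substack
$$U_a=\{E\in\Bun_G\mid h_i(E)\le a_i\text{ for all }i\in I\}.$$
We identify $t\in\BQ$ with $(t,\dots,t)\in\BQ^I$, so that $U_t$ and $U_{a+t}$ make
sense.

The \emph{degree} of a bundle for a group $H$ is the homomorphism
$\Hom(H,\Gm)\to\BZ$ that sends a character to the degree of the associated line
bundle. It is locally constant on $\Bun_H$. For $H=B$ it is a coweight. Let
$U_a^\delta\subset U_a$ be the open and closed substack of $G$-bundles of degree
$\delta$.

\sssec{}
If $E$ has a $B$-reduction of degree $\mu$, then the highest weight line of $V_i$
gives a line sub-bundle of $(V_i)_E$. Hence
\begin{equation} \label{e:lower}
\pair{\mu}{\chi_i}\le h_i(E)\quad\text{for all } i\in I.
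\end{equation}

\ssec{Reductions to the Borel subgroup}

\begin{lem}[Harder] \label{l:harder}
Every $G$-bundle $E$ has a $B$-reduction whose degree $\mu$ satisfies
$\pair{\mu}{\alpha_i}\ge-2g$ for all $i\in I$.
\end{lem}

\begin{proof}
By Tsen's theorem and \cite[Theorem 1.9]{St}, $E$ is trivial at the generic point
of $X$. As $G/B$ is proper, $E$ has a $B$-reduction. By \eqref{e:lower}, we can
choose one whose degree $\mu$ maximizes the integer $\sum_l\pair{\mu}{\chi_l}$.

Fix $i$, and let $B_i\supset B$ be the parabolic whose Levi has $\alpha_i$ as its
only simple root. The bundle with fiber $B_i/B\simeq\mathbb P^1$ associated with
our reduction is the projectivization of a vector bundle $\CV$ of rank $2$. A line
sub-bundle $L\subset\CV$ gives another $B$-reduction of $E$, inducing the same
$B_i$-bundle. Its degree $\mu'$ satisfies
$$\mu'\in\mu+\BQ\,\alpha_i^\vee,\qquad \pair{\mu'}{\alpha_i}=2\deg L-\deg\CV .$$
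By maximality, $\mu-\mu'$ is a non-negative multiple of $\alpha_i^\vee$. Therefore
$\pair{\mu}{\alpha_i}\ge2h(\CV)-\deg\CV$.

Finally, choose a line bundle $L_0$ with $\deg\CV-2\deg L_0\in\{2g-1,2g\}$. By
Riemann--Roch, $\Hom(L_0,\CV)\ne0$. So $2h(\CV)-\deg\CV\ge-2g$.
\end{proof}

\begin{cor} \label{c:qc}
Each $U_a^\delta$ is quasi-compact.
\end{cor}

\begin{proof}
Let $E\in U_a^\delta$, and let $\mu$ be as in Lemma~\ref{l:harder}. The numbers
$\pair{\mu}{\alpha_i}$ are at least $-2g$. They are also bounded above, because
$\pair{\mu}{\chi_i}\le a_i$ and $\chi_i$ is a non-negative combination of simple
roots in which $\alpha_i$ occurs. Together with $\delta$, these numbers determine
$\mu$. So only finitely many $\mu$ occur. The stack of $B$-bundles of a given degree
is quasi-compact: this is clear for $T$-bundles, and $\Bun_B\to\Bun_T$ is of finite
type since $B$ is obtained from $T$ by successive extensions by $\mathbb G_a$. Thus
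$U_a^\delta$ is contained in a quasi-compact, hence noetherian, open substack of
$\Bun_G$.
\end{proof}

\section{Proof of the main theorem} \label{s:proof}

\ssec{The precise statement}

We will prove the following theorem.

\begin{thm} \label{t:tame}
For $n\ge14gN^2$, the open substack $U_n$ is tame in $\Bun_G$.
\end{thm}

Granting this, the substacks $U_n^\delta$ with $n\ge14gN^2$ are tame by
Sect.~\ref{sss:formal}. They are quasi-compact by Corollary~\ref{c:qc}, and they
cover $\Bun_G$. So Theorems~\ref{t:cg} and \ref{t:trunc} follow from
Proposition~\ref{p:formal}.

\ssec{Steep bundles}

\sssec{} \label{sss:A}
Fix $i\in I$; we omit it from the notation when possible. Let $P\supset B$ be the
maximal parabolic whose Levi subgroup $M\supset T$ has simple roots $\alpha_l$,
$l\neq i$. Write $\fg=\fn^-\oplus\fm\oplus\fn$, where $\fm\oplus\fn=\on{Lie}(P)$.
Choose a cocharacter $\gamma$ of the center of $M$ with $\pair{\gamma}{\alpha_i}<0$.
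It grades every $M$-module by submodules. The degrees occurring in $\fn^-$ are
positive.

The stabilizer of the highest weight line $\ell\subset V=V_i$ is $P$. As an
$M$-module, $V=\ell\oplus V'$, where $V'=\fn^-V$. Define the $M$-module
$$A=A_i:=\Hom(\ell,V').$$
The lowest weight $\nu$ of $V$ has $|\nu|=-N$. So every weight of $A$ is of the form
$-\beta$, where
\begin{equation} \label{e:beta}
\beta=\alpha_i+(\text{a sum of fewer than $2N$ simple roots}).
\end{equation}
In particular, the degrees occurring in $A$ are positive. Set $\kappa=\max(0,2g-2)$.

\begin{defn}
An $M$-bundle $F$ is \emph{steep} if $h(A_F)<-\kappa$. A $G$-bundle is
\emph{$i$-steep} if it has a $P$-reduction whose induced $M$-bundle is steep.
\end{defn}

\sssec{}
If $E$ has a $P$-reduction with steep induced $M$-bundle $F$, then
\begin{equation} \label{e:top}
h_i(E)=\deg\ell_F .
\end{equation}
Indeed, $\ell_F$ is a sub-bundle of $V_E$, and the grading gives a filtration of the
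quotient with associated graded $\ell_F\otimes A_F$. Now use Sect.~\ref{sss:h}(b).

\ssec{The key proposition}

The next assertion will be proved in Sect.~\ref{s:chart}.

\begin{prop} \label{p:key}
Let $\CY\subset\Bun_G$ be an open substack, let $E\in\CY$ be $i$-steep, and put
$d=h_i(E)$. Then $E$ lies in the image of a contracting chart for
$(\CY,\,\CY\cap\{h_i<d\})$.
\end{prop}

\begin{cor} \label{c:criterion}
Suppose that $a\in\BQ^I$ has the following property:
\begin{equation} \label{e:star}
\text{if $t>0$, $E\in U_{a+t}$ and $h_i(E)=a_i+t$, then $E$ is $i$-steep.}
\end{equation}
Then $U_a$ is tame in $\Bun_G$.
\end{cor}

\begin{proof}
Let $q$ be a common denominator of the $a_i$. The substacks $U_{a+t}$, for
$t\in\frac1q\BZ_{>0}$, exhaust $\Bun_G$. By Sect.~\ref{sss:formal}, it suffices to
show that $U_{a+t-1/q}$ is tame in $U_{a+t}$. The former is cut out of the latter by
the conditions $h_i<a_i+t$. Impose them one at a time. Each step replaces an open
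$\CY\subset U_{a+t}$ by $\CY\cap\{h_i<a_i+t\}$. Every point removed has $h_i=a_i+t$,
and so is $i$-steep. By Propositions~\ref{p:key} and \ref{p:contr}, the smaller
substack is tame in $\CY$.
\end{proof}

\ssec{Proof of Theorem~\ref{t:tame}}

We check \eqref{e:star} for $a=n$. Suppose that $h_l(E)\le m$ for all $l$ and
$h_i(E)=m$, where $m>14gN^2$. Take a $B$-reduction of $E$ of degree $\mu$ as in
Lemma~\ref{l:harder}, and put $C=4gN$. For $\beta$ as in \eqref{e:beta} we have
\begin{equation} \label{e:est}
\pair{\mu}{\beta}\ge-C\qquad\text{and}\qquad
\pair{\mu}{\beta}\ge\pair{\mu}{\alpha_i}-C.
\end{equation}

The bundle $(V_i)_E$ has a filtration whose subquotients are line bundles of degrees
$\pair{\mu}{\chi_i}$ and $\pair{\mu}{\chi_i-\beta}$. So the first inequality in
\eqref{e:est} gives $m\le\pair{\mu}{\chi_i}+C$. By \eqref{e:lower},
$\pair{\mu}{\chi_l}\le m$ for all $l$. Lemma~\ref{l:cartan} and the second inequality
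in \eqref{e:est} now give
$$\pair{\mu}{\beta}\ge m/N-3C>2gN\ge\kappa .$$
Let $F$ be the $M$-bundle induced along $B\to P\to M$. Then $A_F$ has a filtration
whose subquotients are line bundles of degrees $-\pair{\mu}{\beta}<-\kappa$. Hence $F$
is steep. \qed

\section{Constructing the chart} \label{s:chart}

In this section we prove Proposition~\ref{p:key}. We keep the notation of
Sect.~\ref{sss:A}. The $G$-bundle induced from an $M$-bundle $F$ along
$M\hookrightarrow G$ is denoted by $F^G$.

\ssec{Vanishing of cohomology}

\sssec{} \label{sss:summand}
Write $\Hom(\ell,V)=k\cdot1\oplus A$, where $1$ is the inclusion. The Lie algebra
$\fn^-$ acts on this space through $V$, compatibly with the gradings. The
$M$-equivariant map
$$\fn^-\to A,\qquad \xi\mapsto\xi\cdot1,$$
is injective, since the stabilizer of $\ell$ is $P$. As $M$ is reductive and
$\on{char}k=0$, it has an $M$-equivariant left inverse.

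\sssec{}
Let $F$ be steep. Then $h(\fn^-_F)\le h(A_F)<-\kappa$. The $M$-modules $\fn$ and
$\fn^-$ are dual, so by Serre duality $H^1(X,\fn_F)$ is dual to
$\Hom(K_X^{-1},\fn^-_F)$, where $K_X$ is the canonical bundle. Therefore
\begin{equation} \label{e:vanish}
H^0(X,A_F)=0,\qquad H^0(X,\fn^-_F)=0,\qquad H^1(X,\fn_F)=0.
\end{equation}

Liftings of $F$ to a $P$-bundle are torsors under the twist by $F$ of the unipotent
radical of $P$. This group has a filtration whose subquotients are the graded pieces
of $\fn_F$. By \eqref{e:vanish}, all these torsors are trivial. So the bundle $E$ of
Proposition~\ref{p:key} is isomorphic to $F_0^G$ for a steep $M$-bundle $F_0$. By
\eqref{e:top}, $\deg\ell_{F_0}=d$.

\ssec{The family}

\sssec{}
Choose an affine scheme $S$ and a smooth morphism $S\to\Bun_M$ that sends a point
$s_0$ to $F_0$. Let $\bF$ be the corresponding $M$-bundle on $S\times X$, with fibers
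$F_s$. After shrinking $S$ around $s_0$, we may assume that for every $s$ the bundle
$F_s$ is steep, $\deg\ell_{F_s}=d$, and $F_s^G\in\CY$.

Since $H^0(X,\fn^-_{F_s})=0$ for all $s$, the graded $\mathcal O(S)$-module
$H^1(S\times X,\fn^-_\bF)$ is locally free of finite rank, with fibers
$H^1(X,\fn^-_{F_s})$. Shrinking $S$ again, we may assume that it has a homogeneous
basis. Cover $X$ by two affine open subsets $X_1,X_2$, with intersection $X_{12}$.
Represent the basis by homogeneous \v{C}ech cocycles
$$\xi_1,\dots,\xi_r\in\Gamma(S\times X_{12},\fn^-_\bF),$$
of degrees $w_1,\dots,w_r>0$.

\sssec{}
Put $W=S\times\BA^r$. Pull back $\bF^G$ to $W\times X_1$ and to $W\times X_2$, and
glue the second bundle to the first over $W\times X_{12}$ by the automorphism
$$\exp(x_1\xi_1+\dots+x_r\xi_r).$$
This defines a morphism $f:W\to\Bun_G$ with $f(s,0)=F_s^G$. In particular,
$f(s_0,0)\simeq E$. We will show that $f$ is the required chart.

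\ssec{Proof of Proposition~\ref{p:key}}

\sssec{Invariance}
For $z\in\Gm$, the central element $\gamma(z)\in M$ defines an automorphism of
$\bF^G$, and
$$\gamma(z)\exp\Bigl(\sum_p x_p\xi_p\Bigr)\gamma(z)^{-1}
=\exp\Bigl(\sum_p z^{w_p}x_p\xi_p\Bigr).$$
So the action of $\gamma$ on the two glued pieces makes our family $\Gm$-equivariant.
That is, $f$ factors through $W/\Gm$.

\sssec{Smoothness}
By \eqref{e:vanish}, the tangent space of $\Bun_G$ at $f(s,0)$ is
$$H^1(X,\fg_{F_s})=H^1(X,\fm_{F_s})\oplus H^1(X,\fn^-_{F_s}).$$
The differential of $f$ maps $T_sS$ onto the first summand, since $S\to\Bun_M$ is
smooth. It sends the vectors $\partial_p$ to the classes of the $\xi_p$, which span
the second summand. Hence $f$ is smooth along $S\times\{0\}$.

The locus where $f$ is smooth and takes values in $\CY$ is open, $\Gm$-stable, and
contains $S\times\{0\}$. As all $w_p$ are positive, this locus is the whole of $W$.

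\sssec{The closed subset}
It remains to show that $h_i(f(s,x))\ge d$ if and only if $x=0$. For $x=0$ we have
$h_i(f(s,0))=d$ by \eqref{e:top}.

Conversely, suppose that $E'=f(s,x)$ satisfies $h_i(E')\ge d$. Put $F=F_s$ and
$\xi=\sum_p x_p\xi_p|_{\{s\}\times X_{12}}$. The projection $V\to\ell$ is invariant
under $\exp(\fn^-)$, so it defines a surjection $V_{E'}\to\ell_F$. Its kernel has a
filtration with associated graded $\ell_F\otimes A_F$, and so contains no line
sub-bundle of degree $\ge d$. A line sub-bundle of $V_{E'}$ of degree $\ge d$
therefore maps nontrivially to $\ell_F$, and hence isomorphically. Thus the
surjection splits. In terms of the gluing, a splitting is a pair of sections
$v_1\in\Gamma(X_1,A_F)$ and $v_2\in\Gamma(X_2,A_F)$ such that
\begin{equation} \label{e:split}
1+v_1=\exp(\xi)(1+v_2)\quad\text{on }X_{12}.
\end{equation}

Assume that $x\ne0$, so that $\xi\neq0$. Let $w>0$ be the lowest degree in which one
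of $\xi,v_1,v_2$ has a nonzero component. The component of \eqref{e:split} of degree
$w$ reads
$$v_1^{(w)}-v_2^{(w)}=\xi^{(w)}\cdot1 .$$
Applying the left inverse from Sect.~\ref{sss:summand}, we see that
$\xi^{(w)}=\sum_{w_p=w}x_p\xi_p$ is a coboundary for $\fn^-_F$. The classes of the
$\xi_p$ in $H^1(X,\fn^-_F)$ are linearly independent, so $\xi^{(w)}=0$. Then
$v_1^{(w)}$ and $v_2^{(w)}$ glue to a global section of $A_F$, which is zero by
\eqref{e:vanish}. This contradicts the choice of $w$. \qed

\medskip

This completes the proof of Theorems~\ref{t:cg} and \ref{t:trunc}.

\appendix

\section{The bound $2g-2$} \label{s:bound}

Here we deduce \cite[Theorem 9.1.2]{DG2} from Corollary~\ref{c:criterion}. Its
statement involves Harder--Narasimhan coweights, so we first recall two classical
facts about them.

\ssec{Recollections}

\sssec{}
Every $G$-bundle $E$ has a canonical reduction $E_Q$ to a parabolic $Q\supset B$, see
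\cite[Theorem 7.3]{Be}. The induced Levi bundle is semistable. Its degree $\lambda$,
viewed as a rational coweight of the center of the Levi, is dominant, and
$\pair{\lambda}{\alpha_l}=0$ exactly when $\alpha_l$ is a root of the Levi. One calls
$\lambda$ the Harder--Narasimhan coweight of $E$.

For a dominant rational coweight $\theta$, the locus $\Bun_G^{(\le\theta)}$ is defined
by the condition $\theta-\lambda\in\sum_l\BQ_{\ge0}\,\alpha_l^\vee$. Equivalently,
$\lambda$ and $\theta$ agree on the characters of $G$, and
$\pair{\lambda-\theta}{\chi_l}\le0$ for all $l$.

\sssec{}
In characteristic $0$, the vector bundle associated with a semistable bundle for a
connected reductive group and an irreducible representation is semistable
\cite[Theorem 3.18]{RR}. Apply this to the composition factors of a $Q$-module $R$.
Their slopes are of the form $\pair{\lambda}{\nu}$ with $\nu$ a weight of $R$, so
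\begin{equation} \label{e:RR}
h(R_{E_Q})\le\max_\nu\,\pair{\lambda}{\nu}.
\end{equation}

\ssec{The result}

\begin{thm}
Let $\theta$ be a dominant rational coweight with $\pair{\theta}{\alpha_i}\ge2g-2$ for
all $i$. Then $\Bun_G^{(\le\theta)}$ is a quasi-compact co-truncative open substack of
$\Bun_G$.
\end{thm}

\begin{proof}
Put $a_i=\pair{\theta}{\chi_i}$. Let $E$ have Harder--Narasimhan coweight $\lambda$,
and put $\tau=\max_l\pair{\lambda-\theta}{\chi_l}$ (with $\tau=-\infty$ if $I$ is
empty). Taking $R=V_l$ in \eqref{e:RR}, we get
\begin{equation} \label{e:tau}
h_l(E)-a_l\le\pair{\lambda-\theta}{\chi_l}\le\tau\quad\text{for all }l.
\end{equation}

Suppose that $\tau>0$ and that the maximum is attained at $i$. By
Lemma~\ref{l:cartan} with $C=0$, we have
$\pair{\lambda}{\alpha_i}>\pair{\theta}{\alpha_i}\ge\kappa$. Hence $Q$ is contained in
the $i$-th maximal parabolic $P$. Take $R=A_i$ in \eqref{e:RR}, with $Q$ acting
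through $Q\to P\to M$. By \eqref{e:beta} and the dominance of $\lambda$, the $M$-bundle
induced from $E_Q$ is steep. So $E$ is $i$-steep, and by \eqref{e:top},
$h_i(E)=\pair{\lambda}{\chi_i}=a_i+\tau$.

Together with \eqref{e:tau}, this shows that for $t\ge0$ one has $E\in U_{a+t}$ if and
only if $\tau\le t$. For $t=0$ we obtain $\Bun_G^{(\le\theta)}=U_a^\delta$, where
$\delta$ is the restriction of $\theta$ to the characters of $G$. If $t>0$,
$E\in U_{a+t}$ and $h_i(E)=a_i+t$, then \eqref{e:tau} gives
$\pair{\lambda-\theta}{\chi_i}=\tau=t$, so $E$ is $i$-steep. Thus \eqref{e:star} holds.
The theorem follows from Corollaries~\ref{c:criterion} and \ref{c:qc} and
Proposition~\ref{p:formal}.
\end{proof}

\end{document}
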